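\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[A mean value inequality and exponential localization]{A mean value inequality for the Bochner-Schr\"odinger operator and exponential localization of eigensections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Bochner-Schr\"odinger operator $H_p=\frac1p\Delta^{L^p\otimes E}+V$ with a non-degenerate magnetic field on a manifold of bounded geometry. Kordyukov proved that, if the local Landau levels avoid an interval outside a compact set, then for large $p$ the spectrum of $H_p$ well inside this interval is discrete, and the eigensections are exponentially localized near the set. We give a short proof. Testing a section against the Green function of the model operator at one point, we bound its value at that point by its spherical means. Both statements follow by taking the $L^2$-norm of this inequality. The argument also improves the margin at the ends of the interval from $p^{-1/4}$ to $p^{-1/2}$ and allows an arbitrary constant in the exponent.
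\end{abstract}


\maketitle

\section{Introduction}

\subsection{The setting}
Throughout, $(X,g)$ is a Riemannian manifold of dimension $2n$ without boundary. It carries a Hermitian line bundle $L$ and a Hermitian vector bundle $E$ of rank $r$, with Hermitian connections $\nabla^L$ and $\nabla^E$, and a smooth self-adjoint endomorphism $V$ of $E$. These data have bounded geometry: the injectivity radius $r_X$ is positive, and $V$, the curvatures $R^{TX}$, $R^L$, $R^E$, and each of their covariant derivatives are bounded on $X$. In particular, $X$ is complete. For $p\in\NN$, the Bochner-Schr\"odinger operator on $L^p\otimes E$ is
\[
H_p=\frac1p\Delta^{L^p\otimes E}+V,\qquad \Delta^{L^p\otimes E}=\big(\nabla^{L^p\otimes E}\big)^*\nabla^{L^p\otimes E}.
\]
It is essentially self-adjoint on $C^\infty_c(X,L^p\otimes E)$, see \cite{Shubin,KMM}, and we keep the notation $H_p$ for its closure. The symbol $\|\cdot\|$ means the $L^2$-norm over $X$.

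The magnetic field $\mathbf B=iR^L$ is assumed to be uniformly non-degenerate. That is, there is $b_0>0$ such that every $T_xX$ has orthonormal coordinates $Z=(Z_1,\ldots,Z_{2n})$ in which
\begin{equation}\label{e:B}
\mathbf B_x=\sum_{j=1}^n a_j(x)\,dZ_{2j-1}\wedge dZ_{2j},\qquad b_0\leq a_1(x)\leq\ldots\leq a_n(x).
\end{equation}
By bounded geometry, the functions $a_j$ are also bounded from above.

\subsection{Main results}
In the coordinates \eqref{e:B}, the model operator at $x$ (see \cite{Demailly}) acts on $C^\infty(\RR^{2n},E_x)$ by
\begin{equation}\label{e:model}
\mathcal H^{(x)}=-\sum_{\ell=1}^{2n}(\partial_\ell-i\theta_\ell(Z))^2+V(x),
\end{equation}
where $\theta_{2j-1}(Z)=-\frac12a_j(x)Z_{2j}$ and $\theta_{2j}(Z)=\frac12a_j(x)Z_{2j-1}$. If $V_1(x)\leq\ldots\leq V_r(x)$ are the eigenvalues of $V(x)$, its spectrum is the set of local Landau levels
\[
\Sigma_x=\{\Lambda_{\mathbf k}(x)+V_\mu(x):\mathbf k\in\ZZ_+^n,\ 1\leq\mu\leq r\},\quad 
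\Lambda_{\mathbf k}(x)=\sum_{j=1}^n(2k_j+1)a_j(x).
\]
We fix a bounded interval $[a,b]$ and put
\[
\mathcal K=\mathcal K_{[a,b]}=\{x\in X:\Sigma_x\cap[a,b]\neq\emptyset\},\qquad \Omega=X\setminus\mathcal K.
\]
The set $\mathcal K$ is closed, since the levels are continuous in $x$ and only finitely many of them meet $[a,b]$. We prove the following.

\begin{theorem}\label{t:discrete}
If $\mathcal K$ is compact, there is $\epsilon>0$ such that, for every $p\in\NN$, the operator $H_p$ has no essential spectrum in $[a+\epsilon p^{-1/2},b-\epsilon p^{-1/2}]$.
\end{theorem}

\begin{theorem}\label{t:decay}
Let $[a',b']\subset(a,b)$ and let $c>0$ be arbitrary. There are $p_0\in\NN$ and $C>0$ with the following property. If $p>p_0$, $\lambda\in[a',b']$, and $u\in C^\infty(X,L^p\otimes E)\cap L^2(X,L^p\otimes E)$ satisfies $H_pu=\lambda u$, then
\begin{equation}\label{e:decay}
\int_\Omega e^{2c\sqrt p\,d(x,\mathcal K)}|u(x)|^2dx\leq\frac Cp\int_{\mathcal K}|u(x)|^2dx.
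\end{equation}
\end{theorem}

Theorem~\ref{t:decay} does not require $\mathcal K$ to be compact. For $\mathcal K=\emptyset$ it says that $u=0$.

These statements contain the two main theorems of Kordyukov \cite[Theorems 1.2 and 1.3]{Ko24}. There the first is proved with $p^{-1/4}$ in place of $p^{-1/2}$, and it is suggested that this order can be improved. The second is proved for compact $\mathcal K$ and some $c>0$, with $C\|u\|^2$ on the right-hand side.

\subsection{Discussion}
The only earlier proof of these localization results that we know is the one in \cite{Ko24}; they are used in their original form in \cite{Ko25}. That proof has two parts. The first is a lower bound for $\|(H_p-\lambda)u\|$ on sections supported in $\Omega$. It needs uniform Darboux charts, a partition of unity at the scale $p^{-1/4}$, and the model resolvent estimates of \cite{Ko22}. The second part adapts an argument of Fahs, Le Treust, Raymond and V\~u Ng\d{o}c \cite{FLRV}. One smooths the distance function, conjugates $H_p$ by the weight, and estimates a commutator with a cut-off function by means of another partition of unity. Weights can be handled more economically with quadratic forms, as in Faure's recent Combes-Thomas estimate for spectral projections \cite{Faure}. Such an argument takes a spectral gap as its input, so it does not replace the first part.

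We replace both parts by one pointwise inequality, Proposition~\ref{p:mean}. It is proved at each point separately, in ordinary normal coordinates, so there is nothing to patch together. All derivatives in the error term are moved onto an explicit kernel, so no Sobolev estimates for $u$ are needed. Finally, it involves only $|u|$, $|(H_p-\lambda)u|$ and a positive averaging operator. A Lipschitz weight passes through this operator by the triangle inequality and is never differentiated.

The ingredients have a long history. Rescaling in normal coordinates and the radial gauge is standard in the theory of Bergman kernels \cite[Chapter 4]{MM}. The use of the constant field Green function as an approximate inverse is the basis of the magnetic perturbation theory of Cornean and Nenciu \cite{CN,Nenciu}. In particular, \cite{CN} proves faster than exponential decay of eigenfunctions in the plane when the field is constant at infinity. Mehler's formula is a usual source of bounds for this Green function, see for instance \cite[Appendix B]{CFFH}. For compact $X$, Charles located the spectrum of $H_p$ up to $\mathcal O(p^{-1/2})$ in \cite{Ch1} and described its resolvent through the model resolvents in \cite{Ch2}. The idea of deducing decay from an integral inequality for $|u|$ goes back to Slaggie and Wichmann \cite{SW}. Our contribution is the inequality \eqref{e:mean}, its direct proof, and the observation that it gives both theorems.

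Besides essential self-adjointness, we use without proof only the standard coordinate description of bounded geometry (stated in Section~\ref{s:model}), Weyl's criterion, Rellich's theorem, and Liouville's theorem on the geodesic flow.

Section~\ref{s:discrete} contains the mean value inequality and the proof of Theorem~\ref{t:discrete}. Theorem~\ref{t:decay} is deduced in Section~\ref{s:decay}.

\section{Discreteness of the spectrum}\label{s:discrete}

From now on, constants may depend on the geometric data and on $[a,b]$, but not on $x$, $p$, $\lambda$ or $u$.

\subsection{The mean value inequality}
For a continuous function $f\geq0$ on $X$ and $\rho\geq0$, consider the spherical mean
\[
M_\rho f(x)=\int_{S_xX}f(\exp_x(\rho\omega))\,d\omega,
\]
where $d\omega$ is the rotation invariant probability measure on the unit sphere $S_xX\subset T_xX$. By Liouville's theorem, the geodesic flow preserves the measure $d\omega\,dx$ on the unit sphere bundle. Together with the Cauchy-Schwarz inequality, this gives
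\begin{equation}\label{e:contraction}
\|M_\rho f\|^2\leq\int_X\int_{S_xX}f(\exp_x(\rho\omega))^2\,d\omega\,dx=\|f\|^2.
\end{equation}

\begin{prop}\label{p:mean}
There are $C_0,\gamma>0$ such that, for all $p\in\NN$, $\lambda\in[a,b]$, $u\in C^\infty(X,L^p\otimes E)$ and $x\in X$,
\begin{equation}\label{e:mean}
d(\lambda,\Sigma_x)\,|u(x)|\leq C_0\,\mathcal A_p\Big(|(H_p-\lambda)u|+p^{-1/2}|u|\Big)(x),
\end{equation}
where $d(\lambda,\Sigma_x)$ is the distance from $\lambda$ to $\Sigma_x$ and
\[
\mathcal A_pf=\int_0^\infty e^{-\gamma s^2}M_{s/\sqrt p}f\,ds.
\]
\end{prop}

We prove the proposition in Sections~\ref{s:model}--\ref{s:proof}, after showing how it implies Theorem~\ref{t:discrete}. Put $C_1=C_0\sqrt{\pi/\gamma}$.

\subsection{Proof of Theorem~\ref{t:discrete}}
Let $\lambda\in(a,b)$ and $\delta=\min(\lambda-a,b-\lambda)$, so that $d(\lambda,\Sigma_x)\geq\delta$ for $x\in\Omega$. Take the $L^2(\Omega)$-norm of \eqref{e:mean}. By \eqref{e:contraction} and Minkowski's inequality,
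\begin{equation}\label{e:L2}
\delta\|u\|_{L^2(\Omega)}\leq C_1\big(\|(H_p-\lambda)u\|+p^{-1/2}\|u\|\big),\quad u\in C^\infty_c(X,L^p\otimes E).
\end{equation}

Suppose that $\lambda$ is in the essential spectrum of $H_p$. Since $C^\infty_c$ is a core, Weyl's criterion gives $u_m\in C^\infty_c(X,L^p\otimes E)$ with $\|u_m\|=1$, $u_m\to0$ weakly, and $\|(H_p-\lambda)u_m\|\to0$. The sequence $\|\nabla^{L^p\otimes E}u_m\|^2=p((H_p-V)u_m,u_m)$ is bounded and $\mathcal K$ is compact, so $\|u_m\|_{L^2(\mathcal K)}\to0$ by Rellich's theorem. Hence $\|u_m\|_{L^2(\Omega)}\to1$, and \eqref{e:L2} yields $\delta\leq C_1p^{-1/2}$. The theorem holds with $\epsilon=2C_1$. \qed

\begin{remark}
Let $\Sigma=\bigcup_{x\in X}\Sigma_x$. The norm of \eqref{e:mean} over all of $X$ gives \eqref{e:L2} with $d(\lambda,\Sigma)\|u\|$ on the left. Thus $d(\lambda,\Sigma)\leq C_1p^{-1/2}$ for every $\lambda\in[a,b]$ in the spectrum of $H_p$. This extends the bound of \cite{Ch1} from compact manifolds to manifolds of bounded geometry, for which \cite{Ko22} gives $\mathcal O(p^{-1/4})$.
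\end{remark}

\subsection{Comparison with the model operator}\label{s:model}
Fix $x\in X$ and identify $T_xX$ with $\RR^{2n}$ as in \eqref{e:B}. Let $Y$ be the corresponding normal coordinates at $x$. We trivialize $L$ and $E$ by parallel transport along the geodesics issuing from $x$, and identify $L_x$ isometrically with $\CC$. Write $\Gamma^L_\ell$, $\Gamma^E_\ell$ for the connection coefficients, $\Gamma^k_{\ell m}$ for the Christoffel symbols, and $g^{\ell m}$ for the inverse metric.

Bounded geometry has the following standard consequence \cite{Eichhorn,Shubin}: there is $r_0\in(0,r_X)$ such that $g^{\ell m}$, $\Gamma^k_{\ell m}$, $\Gamma^L_\ell$, $\Gamma^E_\ell$, $V$, and each of their partial derivatives are bounded on $\{|Y|<r_0\}$, uniformly in $x$. We have $g^{\ell m}(0)=\delta^{\ell m}$. Since $\sum_\ell Y_\ell\Gamma^L_\ell=0$ and $d\Gamma^L=-i\mathbf B$, we also have
\begin{equation}\label{e:gauge}
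\Gamma^L_\ell(Y)=-i\int_0^1\mathbf B_{sY}(sY,\partial_\ell)\,ds=-i\theta_\ell(Y)+\mathcal O(|Y|^2).
\end{equation}

Put $h=p^{-1/2}$ and $Y=hZ$. A section $u$ of $L^p\otimes E$ is now represented by an $E_x$-valued function $U$ on the ball $\{|Z|<r_0/h\}$, with
\begin{equation}\label{e:modulus}
|U(Z)|=|u(\exp_x(hZ))|.
\end{equation}
On such functions $H_p$ acts by
\begin{equation}\label{e:local}
H_p=-\sum_{\ell,m}g^{\ell m}(hZ)\Big(D_\ell D_m-h\sum_k\Gamma^k_{\ell m}(hZ)D_k\Big)+V(hZ),
\end{equation}
where $D_\ell=\partial/\partial Z_\ell+h^{-1}\Gamma^L_\ell(hZ)+h\Gamma^E_\ell(hZ)$. Fix $\chi\in C^\infty_c(\{|Y|<r_0\})$ with $0\leq\chi\leq1$ and $\chi(0)=1$, and put $\chi_h(Z)=\chi(hZ)$.

\begin{lemma}\label{l:model}
There are constants $C$ and $N$ such that
\begin{equation}\label{e:compare}
\mathcal H^{(x)}(\chi_hU)=\chi_hH_pU+h\sum_{|\alpha|\leq2}F_\alpha\,\partial^\alpha U,
\end{equation}
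where the $F_\alpha$ are smooth $\operatorname{End}(E_x)$-valued functions supported in $\operatorname{supp}\chi_h$, and
\[
|\partial^\beta F_\alpha(Z)|\leq C(1+|Z|)^N\ \text{ for }|\beta|\leq2,\qquad |F_\alpha(Z)|\leq C|Z|\ \text{ for }|\alpha|=2.
\]
\end{lemma}

\begin{proof}
Call a function of $Z$, depending on $x$ and $p$, \emph{tempered} if each of its derivatives is bounded by a polynomial in $|Z|$ independent of $x$ and $p$. Sums, products and derivatives of tempered functions are tempered. If $\varphi(Y)$ has uniformly bounded derivatives and $\varphi(Y)=\mathcal O(|Y|^j)$, then $h^{-j}\varphi(hZ)$ is tempered. Indeed, by Taylor's formula and $h\leq1$, its derivatives of order $k$ are $\mathcal O(|Z|^{\max(j-k,0)})$.

It follows that $\chi_h$ and $\Gamma^k_{\ell m}(hZ)$ are tempered, and that each of the functions
\[
D_\ell-(\partial_\ell-i\theta_\ell(Z)),\qquad g^{\ell m}(hZ)-\delta^{\ell m},\qquad V(hZ)-V(x),\qquad\partial_\ell\chi_h
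\]
is $h$ times a tempered function. For the first one, take $\varphi=\Gamma^L_\ell+i\theta_\ell$ and $j=2$, as allowed by \eqref{e:gauge}. Comparing \eqref{e:model} and \eqref{e:local}, we see that the operator
\[
\sum_{|\alpha|\leq2}F_\alpha\partial^\alpha:=h^{-1}[\mathcal H^{(x)},\chi_h]+h^{-1}\chi_h(\mathcal H^{(x)}-H_p)
\]
has tempered coefficients. Its second order part is $h^{-1}\chi_h\sum_{\ell,m}(g^{\ell m}(hZ)-\delta^{\ell m})\partial_\ell\partial_m$, whose coefficients are $\mathcal O(|Z|)$.
\end{proof}

\subsection{Green function estimates}
We write the Green function of $\mathcal H^{(x)}-\lambda$ with pole at the origin as an integral $\int_0^1G_t\,dt$ of non-singular functions. Below, $\partial G_t$ and $\partial^2G_t$ denote the gradient and the Hessian in $Z$.

\begin{lemma}\label{l:green}
There are $C,\gamma>0$ with the following property. For $x\in X$ and $\lambda\in[a,b]\setminus\Sigma_x$, there is an $\operatorname{End}(E_x)$-valued $C^2$ function $G_t(Z)$ on $(0,1]\times\RR^{2n}$ such that
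\begin{equation}\label{e:green}
f(0)=\int_0^1\!\int_{\RR^{2n}}G_t\,(\mathcal H^{(x)}-\lambda)f\,dZ\,dt,\qquad f\in C^\infty_c(\RR^{2n},E_x),
\end{equation}
and, for $Z\neq0$,
\begin{equation}\label{e:green-est}
d(\lambda,\Sigma_x)\int_0^1\big(|G_t|+|\partial G_t|+|Z|\,|\partial^2G_t|\big)\,dt\leq C|Z|^{1-2n}e^{-2\gamma|Z|^2}.
\end{equation}
\end{lemma}

\begin{proof}
We take $G_t$ diagonal in an orthonormal eigenbasis of $V(x)$. So we may assume that $f$ is scalar and $V(x)=V_\mu(x)$. The number $\nu=\lambda-V_\mu(x)$ is uniformly bounded, and $|\Lambda_{\mathbf k}-\nu|\geq d(\lambda,\Sigma_x)$ for all $\mathbf k$. Taking $\mathbf k=0$ shows that $d(\lambda,\Sigma_x)$ is uniformly bounded too.

Put $z_j=Z_{2j-1}+iZ_{2j}$ and $\mathcal L=-\sum_\ell\partial_\ell^2+\frac14\sum_ja_j^2|z_j|^2$. Then $\mathcal H^{(x)}-\lambda=\mathcal L-\nu+2i\sum_\ell\theta_\ell\partial_\ell$. The vector field $\sum_\ell\theta_\ell\partial_\ell$ is divergence free and annihilates each $|z_j|^2$. Hence, for a $C^2$ function $G$ depending only on $|z_1|,\ldots,|z_n|$,
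\begin{equation}\label{e:parts}
\int G\,(\mathcal H^{(x)}-\lambda)f\,dZ=\int f\,(\mathcal L-\nu)G\,dZ.
\end{equation}

For $q\in\CC^n$ with all $|q_j|<1$, consider Mehler's generating function and its Taylor series in $q$:
\[
Q(q,Z)=\prod_{j=1}^n\frac{a_j}{2\pi(1-q_j)}\exp\Big(-\frac{a_j}4\,\frac{1+q_j}{1-q_j}\,|z_j|^2\Big)=\sum_{\mathbf k\in\ZZ^n_+}q^{\mathbf k}P_{\mathbf k}(Z).
\]
Direct differentiation gives
\[
\mathcal LQ=\sum_{j=1}^n\Big(a_j\frac{1+q_j}{1-q_j}-\frac{a_j^2q_j|z_j|^2}{(1-q_j)^2}\Big)Q=\sum_{j=1}^na_j\Big(2q_j\frac{\partial}{\partial q_j}+1\Big)Q,
\]
so $\mathcal LP_{\mathbf k}=\Lambda_{\mathbf k}P_{\mathbf k}$. The choice $q_j=e^{-2a_jt}$ gives the heat kernel
\[
K_t(Z):=\sum_{\mathbf k}e^{-t\Lambda_{\mathbf k}}P_{\mathbf k}(Z)=\prod_{j=1}^n\frac{a_j}{4\pi\sinh(a_jt)}\exp\Big(-\frac{a_j}4\coth(a_jt)|z_j|^2\Big).
\]
It satisfies $\partial_tK_t=-\mathcal LK_t$ and tends to the Dirac measure at $0$ as $t\to0$.

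For a sufficiently small $\gamma>0$, all $|\alpha|\leq2$ and $0<t\leq1$, we have
\begin{equation}\label{e:gauss}
|\partial^\alpha P_{\mathbf k}|\leq Ce^{b_0|\mathbf k|}e^{-4\gamma|Z|^2},\qquad|\partial^\alpha K_t|\leq Ct^{-n-|\alpha|/2}e^{-4\gamma|Z|^2/t}.
\end{equation}
The first bound is Cauchy's inequality for $\partial_Z^\alpha Q$ on the torus $|q_j|=e^{-b_0}$, where $|1-q_j|\geq1-e^{-b_0}$ and $\operatorname{Re}\frac{1+q_j}{1-q_j}\geq\tanh\frac{b_0}2$. The second holds because $a_j/\sinh(a_jt)\leq1/t\leq a_j\coth(a_jt)\leq C/t$.

Now define
\[
G_t=e^{t\nu}K_t+T,\qquad T=\sum_{\mathbf k}\frac{e^{\nu-\Lambda_{\mathbf k}}}{\Lambda_{\mathbf k}-\nu}P_{\mathbf k}.
\]
Since $\Lambda_{\mathbf k}\geq2b_0|\mathbf k|$, the series converges in $C^2$ by \eqref{e:gauss}, and
\begin{equation}\label{e:tail}
d(\lambda,\Sigma_x)\,|\partial^\alpha T|\leq Ce^{-4\gamma|Z|^2},\qquad|\alpha|\leq2.
\end{equation}
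Moreover, $(\mathcal L-\nu)G_t=-\partial_t(e^{t\nu}K_t)+e^\nu K_1$. Multiply this identity by $f$ and integrate in $Z$ and then in $t\in(0,1]$. The two terms with $K_1$ cancel and $f(0)$ remains. By \eqref{e:parts}, this is \eqref{e:green}.

The contribution of $T$ to \eqref{e:green-est} is controlled by \eqref{e:tail}. For $K_t$, \eqref{e:gauss} gives
\[
|K_t|+|\partial K_t|+|Z|\,|\partial^2K_t|\leq Ct^{-n-1/2}e^{-3\gamma|Z|^2/t}\leq Ce^{-2\gamma|Z|^2}\,t^{-n-1/2}e^{-\gamma|Z|^2/t}.
\]
Finally, $\int_0^\infty t^{-n-1/2}e^{-\gamma|Z|^2/t}dt=C|Z|^{1-2n}$ by the substitution $t=|Z|^2\tau$. As $\nu$ and $d(\lambda,\Sigma_x)$ are bounded, \eqref{e:green-est} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p:mean}}\label{s:proof}
We may assume that $\lambda\notin\Sigma_x$. Let $U$ and $W$ represent $u$ and $(H_p-\lambda)u$ as in Section~\ref{s:model}. Apply \eqref{e:green} to $f=\chi_hU$, insert \eqref{e:compare}, and integrate by parts in $Z$ for each fixed $t>0$:
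\[
U(0)=\int_0^1\!\int_{|Z|<r_0/h}\Big(\chi_hG_tW+h\sum_{|\alpha|\leq2}(-1)^{|\alpha|}\partial^\alpha(G_tF_\alpha)\,U\Big)\,dZ\,dt.
\]
In $\partial^\alpha(G_tF_\alpha)$, second derivatives of $G_t$ occur only when $|\alpha|=2$, and then they are multiplied by $F_\alpha$ itself. So, by Lemma~\ref{l:model},
\[
|\partial^\alpha(G_tF_\alpha)|\leq C(1+|Z|)^N\big(|G_t|+|\partial G_t|+|Z|\,|\partial^2G_t|\big).
\]
Using \eqref{e:green-est} and $(1+|Z|)^N\leq Ce^{\gamma|Z|^2}$, we obtain
\[
d(\lambda,\Sigma_x)\,|U(0)|\leq C\int_{|Z|<r_0/h}|Z|^{1-2n}e^{-\gamma|Z|^2}\big(|W(Z)|+h|U(Z)|\big)\,dZ.
\]
In polar coordinates $Z=s\omega$, the measure $|Z|^{1-2n}dZ$ is a constant multiple of $ds\,d\omega$. We substitute \eqref{e:modulus} for $U$ and for $W$, extend the integration to all $s>0$, and arrive at \eqref{e:mean}. \qed

\section{Eigensection estimates}\label{s:decay}

\subsection{Lipschitz weights}
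Let $\Phi$ be a bounded $1$-Lipschitz function on $X$, let $c>0$, and put $w=e^{c\sqrt p\,\Phi}$. If $d(x,y)\leq s/\sqrt p$, then $w(x)\leq e^{cs}w(y)$. Hence $wM_{s/\sqrt p}f\leq e^{cs}M_{s/\sqrt p}(wf)$ for continuous $f\geq0$. By \eqref{e:contraction} and Minkowski's inequality,
\begin{equation}\label{e:weighted}
\|w\mathcal A_pf\|\leq\int_0^\infty e^{cs-\gamma s^2}ds\;\|wf\|\leq\sqrt{\pi/\gamma}\;e^{c^2/(4\gamma)}\|wf\|.
\end{equation}

\subsection{Proof of Theorem~\ref{t:decay}}
Put $\delta=\min(a'-a,b-b')$. Since $H_pu=\lambda u$ with $\lambda\in[a',b']$, Proposition~\ref{p:mean} gives
\[
|u|\leq C_0\delta^{-1}p^{-1/2}\mathcal A_p|u|\quad\text{on }\Omega.
\]
For $m\in\NN$, take $\Phi=\min(d(\cdot,\mathcal K),m)$. Then $w$ is bounded, so $wu\in L^2$, and $w=1$ on $\mathcal K$. Multiplying the last inequality by $w$ and using \eqref{e:weighted}, we get
\[
\|wu\|_{L^2(\Omega)}\leq\eta\|wu\|\leq\eta\|wu\|_{L^2(\Omega)}+\eta\|u\|_{L^2(\mathcal K)},\qquad\eta=\frac{C_1e^{c^2/(4\gamma)}}{\delta\sqrt p}.
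\]
Choose $p_0$ so that $\eta\leq\frac12$ for $p>p_0$. Then $\|wu\|_{L^2(\Omega)}\leq2\eta\|u\|_{L^2(\mathcal K)}$. Letting $m\to\infty$, we obtain \eqref{e:decay} by monotone convergence, with $C=4C_1^2\delta^{-2}e^{c^2/(2\gamma)}$. \qed

\begin{remark}
The proof uses only that $\eta\leq\frac12$, so $c$ may grow with $p$. For $c=\sqrt{\gamma\log p}$ we have $\eta=C_1\delta^{-1}p^{-1/4}$. Therefore, for large $p$,
\[
\int_\Omega e^{2\sqrt{\gamma p\log p}\;d(x,\mathcal K)}|u(x)|^2dx\leq\frac{4C_1^2}{\delta^2\sqrt p}\int_{\mathcal K}|u(x)|^2dx.
\]
The scale $\sqrt{p\log p}$ is known from Christ's off-diagonal bounds for Bergman kernels of smooth metrics \cite{Christ}.
\end{remark}

\end{document}
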